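\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\0}{{\bar 0}}
\newcommand{\1}{{\bar 1}}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\Reg}{Reg}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Irreducible alternative superbimodules of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The description of irreducible nonassociative bimodules over alternative superalgebras is completed, with no restriction on the dimension or on the ground field. The missing case, that of characteristic $3$, is reduced to central orders in simple superalgebras, and the orders which have such bimodules are determined. In particular, a prime locally nilpotent alternative superalgebra has no faithful irreducible bimodule.
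\end{abstract}

\section{An introduction}

An algebra is said to be alternative if its associator $(x,y,z)=(xy)z-x(yz)$ vanishes whenever two of the arguments coincide. Besides the associative algebras, the basic examples are the Cayley--Dickson algebras. Our general reference is \cite{ZSSS}. The irreducible bimodules over finite-dimensional alternative algebras have been known since the work of R.~D.~Schafer \cite{Sch} and N.~Jacobson \cite{Jac}.

\smallskip
For superalgebras the picture depends on the characteristic. By results of E.~I.~Zel'manov and I.~P.~Shestakov \cite{ZSh,Sh}, a simple alternative superalgebra with nonzero odd part is associative unless the characteristic is $2$ or $3$. In characteristic $3$ there are two finite-dimensional exceptions, $B(1|2)$ and $B(4|2)$, and a family $B(\Gamma,D,\gamma)$ with members of infinite dimension. N.~A.~Pisarenko \cite{Pis} treated bimodules over finite-dimensional semisimple superalgebras of characteristic $\ne2,3$. Bimodules over $B(1|2)$ and $B(4|2)$ were studied by M.~C.~L\'opez-D\'{\i}az and Shestakov \cite{LS}, and those over $B(1|2)$ also by M.~N.~Trushina \cite{T}.

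The closest earlier work is that of Shestakov and Trushina \cite{ST}. They described the irreducible nonassociative bimodules over a superalgebra $A$ when $A_\1^2=0$, when the characteristic is not $3$, and when $A$ is simple. From this they deduced the finite-dimensional classification over an algebraically closed field. Their method rests on the structure of prime superalgebras, which in characteristic $3$ is known only under extra hypotheses. They left open the description, or the nonexistence, of irreducible bimodules over prime locally nilpotent superalgebras of characteristic $3$.

\medskip
In this paper we remove the remaining restrictions. We prove that an alternative superalgebra $A$ of characteristic $3$ with $A_\1^2\ne0$ has a faithful irreducible nonassociative bimodule if and only if either $A\cong B(4|2)$, or $A$ is a central order in a doubled field, in $B(1|2)$ or in a simple $B(\Gamma,D,\gamma)$, and the field of fractions of its even center is obtained by inverting a single element. The bimodules over these orders are identified with simple modules over explicit associative algebras. As in \cite{ST}, we regard this as their description and do not try to list the simple modules. The result for all characteristics is Theorem~\ref{main}, and the question of \cite{ST} is answered in Corollary~\ref{nil}.

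\smallskip
No classification of prime superalgebras is used in characteristic $3$. We show that, apart from two easy cases, the right multiplications alone act irreducibly. The even part of the algebra they generate is a homomorphic image of a ring of differential polynomials in many derivations. Such rings over locally nilpotent rings need not be radical, as A.~Smoktunowicz and M.~Ziembowski \cite{SZ} showed in answer to a question of Shestakov. On the other hand, J.~P.~Bell, B.~W.~Madill and F.~Shinko \cite{BMS} proved local nilpotence for one derivation of a locally nilpotent PI-ring. In Section~3 we extend their theorem to nil ideals of special Jordan algebras and to any set of derivations. Our existence criterion for orders is a counterpart, without chain conditions, of the role of G-rings in the work of K.~R.~Goodearl and R.~B.~Warfield \cite{GW} on primitive differential operator rings.

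\section{Definitions and known results}

\subsection{Alternative superalgebras}

All algebras are over a field $F$. A superalgebra $A=A_\0\oplus A_\1$ is \emph{alternative} if the algebra $G(A)=G_\0\otimes A_\0+G_\1\otimes A_\1$ is, where $G$ is the unital Grassmann algebra on countably many generators. Ideals and subbimodules are graded. For homogeneous elements or operators we write
\[
[a,b]=ab-(-1)^{|a||b|}ba,\qquad a\circ b=ab+(-1)^{|a||b|}ba .
\]
The \emph{nucleus} $N(A)$ is the set of all $n$ with $(n,A,A)=0$, and the \emph{center} is $Z(A)=\{n\in N(A)\mid [n,A]=0\}$. We call $A$ an \emph{even central order} in $B$ if $Z=Z(A)_\0$ is nonzero, its nonzero elements are not zero divisors in $A$, and $B=(Z\setminus0)^{-1}A$. The even center of $B$ is then the field of fractions $K$ of $Z$. We say that $Z$ is a \emph{G-domain} if $K=Z[s^{-1}]$ for some $0\ne s\in Z$. Here $Z$ need not contain $1$.

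The following superalgebras are simple, with even center a field $K\supseteq F$. The last three are considered in characteristic $3$ only.
\begin{itemize}
\item The doubled field $K[u]=K\oplus Ku$, where $u$ is odd and $0\ne u^2\in K$.
\item $B(1|2)$. Its even part is $K$, its odd part is a symplectic plane over $K$, and $xy=\langle x,y\rangle$ for odd $x,y$.
\item $B(4|2)$, of dimension $6$ over $K$, with even part $M_2(K)$; see \cite{Sh}.
\item $B(\Gamma,D,\gamma)=\Gamma\oplus\bar\Gamma$. Here $\Gamma$ is a unital commutative associative algebra, $D\ne0$ is a derivation which leaves no proper nonzero ideal invariant, and $\gamma\in\Gamma$. The odd part $\bar\Gamma$ is a copy of $\Gamma$, and
\begin{equation}\label{mult}
a\bar b=\bar ab=\overline{ab},\qquad \bar a\bar b=\gamma ab+2D(a)b+aD(b).
\end{equation}
\end{itemize}
In the last case $K=\ker D$. This field contains all cubes, so $\Gamma$ is a local ring with maximal ideal $\m=\{a\mid a^3=0\}$.

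\begin{Th}[\cite{Sh}]\label{simple}
In characteristic $3$, a simple nonassociative alternative superalgebra with nonzero odd part is one of $B(1|2)$, $B(4|2)$, $B(\Gamma,D,\gamma)$.
\end{Th}

\subsection{Alternative superbimodules}

By a bimodule we mean a graded bimodule $V$ whose split null extension $E=A\oplus V$ is an alternative superalgebra. It is \emph{faithful} if no nonzero element of $A$ annihilates it on both sides. Put
\[
V_{as}=\{v\in V\mid (v,A,A)=0\}=V\cap N(E);
\]
the bimodule is \emph{nonassociative} if $V_{as}\ne V$. A faithful bimodule over a nonassociative superalgebra is nonassociative. We denote the regular bimodule by $\Reg A$, and we do not distinguish bimodules which differ by a change of parity.

Let $\Gamma[X;D]=\bigoplus_iX^i\Gamma$, where $aX=Xa+D(a)$, and let $W$ be a right module over this ring. Then $D$ extends to the split null extension $\Gamma\oplus W$ by $D(w)=wX$. Applied to $\Gamma\oplus W$, formulas \eqref{mult} make $B(W)=W\oplus\bar W$ a bimodule over $B(\Gamma,D,\gamma)$.

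We need the following results of \cite{ST}, numbered as in the arXiv version.

\begin{Th}[\cite{ST}]\label{known}
Let $V$ be an irreducible faithful nonassociative $A$-bimodule.
\begin{enumerate}
\item \textup{(Theorem 4.1.)} If $A_\1=0$, then either $A$ is a Cayley--Dickson algebra $\OO$ and $V=\Reg\OO$, or $A$ is a quaternion algebra $\HH$ and $V$ is its irreducible Cayley bimodule.
\item \textup{(Theorem 5.2.)} If $A_\1\ne0=A_\1^2$, then $A$ embeds in $K\oplus Ku$, $u^2=0$, for some field $K$, and $V$ is the restriction of an irreducible bimodule over $K\oplus Ku$. These are listed in \cite[Theorem 5.1]{ST}.
\item \textup{(Theorems 3.1 and 6.1, Lemmas 6.1--6.3.)} Let $\cha F\ne3$ and $A_\1^2\ne0$. Then either $A$ is an even central order in $K[u]$ and $Z(A)_\0\subseteq Z(E)$, or $\cha F=2$ and $A$ is one of the simple superalgebras $\HH(2|2)$, $\HH[u]$, $\OO(4|4)$, $\OO[u]$. These four superalgebras do have such bimodules, and they are listed in \cite[Theorem 6.1]{ST}.
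\item \textup{(Theorem 6.2, Proposition 6.2.)} The irreducible faithful bimodules over $B(\Gamma,D,\gamma)$ are exactly the bimodules $B(W)$, where $W$ is a simple $\Gamma[X;D]$-module.
\end{enumerate}
\end{Th}

The proof of \cite[Lemma 6.3]{ST} appeals to \cite{Pis}, where characteristic $3$ is excluded. We use that lemma only in characteristic $\ne2,3$. In characteristic $3$, associative superalgebras are treated below together with the others.

\subsection{Useful identities}

In this subsection and in Sections 4 and 5 we assume that $\cha F=3$. General identities are displayed as for even arguments. They hold literally in the Grassmann envelope, so their linearizations hold for homogeneous arguments with the usual signs. Skew-symmetry is understood in the same sense.

The following identities are standard; see \cite{ZSSS} and \cite[Section 2.4]{ST}. The last two are due to E.~Kleinfeld \cite{Kl}.
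\begin{gather}
[ab,c]=a[b,c]+[a,c]b,\label{der}\\
(ab,c,d)=a(b,c,d)+(a,c,d)b-(a,b,[c,d]),\label{ass}\\
\begin{gathered}
(c,a,b)a=(ac,a,b)=(c,a,ab),\\ a(c,a,b)=(ca,a,b)=(c,a,ba),
\end{gathered}\label{mouf}\\
((c,a,b),a,b)=[a,b](c,a,b),\label{sq}\\
([a,b]^4,c,d)=0,\qquad ([a,b]^2,c,d)[a,b]=0.\label{klein}
\end{gather}
If $n$ lies in the nucleus, then so does $[n,a]$, and
\begin{equation}\label{nuc}
n(a,b,c)=(na,b,c)=(a,b,c)n,\qquad [n,a](a,b,c)=0 .
\end{equation}

Operators on a bimodule $V$ are written on the right. Put
\begin{gather*}
vR_a=va,\qquad vL_a=(-1)^{|a||v|}av,\qquad vR_{a,b}=(v,a,b),\\
C_a=R_a-L_a,\qquad T_a=R_a+L_a .
\end{gather*}
Thus $R_{a,b}=R_aR_b-R_{ab}$. The alternative laws and \eqref{der}--\eqref{mouf} give
\begin{gather}
R_a\circ R_b=R_{a\circ b},\qquad L_a\circ L_b=L_{a\circ b},\label{jor}\\
L_aL_b=L_{ba}+R_{a,b},\quad [L_a,R_b]=-R_{a,b},\quad [R_a,R_b]=2R_{a,b}+R_{[a,b]},\label{lr}\\
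\begin{gathered}{}
[R_a,C_b]=R_{[a,b]},\qquad [L_a,C_b]=L_{[a,b]},\\
[R_{a,b},C_c]=R_{[a,c],b}+R_{a,[b,c]},
\end{gathered}\label{cc}\\
[R_c,R_{a,b}]=R_{(c,a,b)}-R_{c,[a,b]},\qquad [L_c,R_{a,b}]=L_{(c,a,b)}+R_{c,[a,b]},\label{rab}\\
\begin{gathered}
R_{a,b}L_a=R_{a,ba},\qquad T_aR_{a,b}=R_{a,b}T_a,\\
R_{a,b}C_a=-C_aR_{a,b}=R_{a,[a,b]}.
\end{gathered}\label{mop}
\end{gather}
Since $[a,b]^2=a\circ bab-ab^2a-ba^2b$ is a Jordan polynomial, we also have
\begin{equation}\label{comsq}
[R_a,R_b]^2=R_{[a,b]^2}\qquad(a,b\in A_\0).
\end{equation}

Let $M$ be the unital algebra generated by all $R_a$ and $L_a$, and let $\R$ be its unital subalgebra generated by the $R_a$. Suppose that $V$ is irreducible. Then $v\mathcal J=V$ for every nonzero ideal $\mathcal J$ of $M$ and every homogeneous $v\ne0$, so $M$ has no nonzero nilpotent ideals. A homogeneous operator which commutes or anticommutes with each $R_a$ and each $L_a$ ($a$ homogeneous) is zero or bijective. In particular, an odd element of $M$ which supercommutes with $M$ is zero, because its square is zero. These facts will be used without reference.

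\section{Nil ideals invariant under derivations}

There is no grading in this section, and $\cha F\ne2$.

\begin{Th}\label{words}
Let an associative algebra $\mathcal A$ be generated by $1$, a Jordan subalgebra $J$ and a set $\Delta$ with $[J,\Delta]\subseteq J$. Assume that some nonzero multilinear associative polynomial vanishes on $J$. If $I$ is a nil ideal of $J$ and $[I,\Delta]\subseteq I$, then $I$ generates a locally nilpotent ideal of $\mathcal A$.
\end{Th}

The reduction to words of bounded average weight follows \cite{BMS}. The construction of Jordan polynomials with a given leading word is A.~I.~Shirshov's \cite[Chapter 5]{ZSSS}. For the use of recurrent words in such arguments, compare \cite{BBL}.

\begin{proof}
Fix finite sets $S\subseteq J$, $\Delta'\subseteq\Delta$ and an integer $\ell\ge1$. It suffices to show that, for large $n$, a product of at most $\ell n$ factors from $S\cup\Delta'$ vanishes if at least $n$ of the factors come from $S\cap I$.

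Consider the alphabet whose letters are the tuples $(s,\delta_1,\dots,\delta_k)$ with $s\in S$, $\delta_i\in\Delta'$, $k\ge0$. Such a letter has \emph{weight} $k+1$ and \emph{value} $[\dots[s,\delta_1],\dots,\delta_k]\in J$. It is \emph{marked} if $s\in I$, and then its value lies in $I$. The weight of a word is the sum of the weights of its letters, and its value is the product of their values. Move the factors from $\Delta'$ to the left by the rule $e\delta=\delta e+[e,\delta]$. This reduces the claim to the following one: for large $n$, every word of weight at most $\ell n$ with at least $n$ marked letters has value zero.

Suppose that this fails for infinitely many $n$. Arrange the alphabet in a decreasing sequence, so that each nonempty set of letters has a greatest element, and order words of equal length lexicographically. Call a word \emph{reducible} if its value is a linear combination, possibly empty, of the values of its smaller rearrangements. For each $n$ under consideration take a counterexample $w_n$ which is least among its rearrangements with nonzero value. No factor of $w_n$ is reducible.

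\smallskip
We first pass to an infinite word. Along a subsequence, the number of occurrences in $w_n$ of each word $u$, divided by the length $|w_n|$, tends to a limit $\mu(u)$. There are finitely many letters of each weight. As $n\le|w_n|\le\ell n$, the letters of weight greater than $k$ occupy a proportion at most $\ell/k$ of $w_n$. Consequently, with $y$ running over the letters,
\begin{gather*}
\sum_y\mu(y)=1,\qquad \sum_{y\text{ marked}}\mu(y)\ge 1/\ell,\\
\sum_y\mu(uy)=\mu(u)=\sum_y\mu(yu).
\end{gather*}
Thus $\mu$ defines a shift-invariant probability measure on right-infinite words. Almost every such word has only factors $u$ with $\mu(u)>0$. By the Poincar\'e recurrence theorem, almost every word contains each of its factors infinitely often. Hence there is an infinite word $\omega$ which begins with a marked letter, has no reducible factors, and contains each of its factors infinitely often.

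\smallskip
Let $z$ be the greatest letter of $\omega$. As $I$ is nil, $\omega\ne zzz\dots$. Call a factor of $\omega$ \emph{good} if it begins with $z$ and ends with another letter. Every good word $u$ is the leading word, with coefficient $1$, of a multihomogeneous Jordan polynomial $j_u$. Indeed, for a letter $y<z$, a good word $u'$ and $m\ge1$, one can take inductively
\[
j_{z^my}=z^my+yz^m,\quad j_{u'y}=j_{u'}y+yj_{u'},\quad j_{u'z^my}=j_{u'}z^my+yz^mj_{u'}.
\]

Call a position of $\omega$ a \emph{start} if it carries $z$ and the preceding position carries another letter. There are infinitely many starts. Suppose that the suffixes of $\omega$ at two starts coincide. Then this suffix is $uuu\dots$ with $u$ good, and $u$ contains a marked letter by recurrence. The value of $j_u$ lies in $I$, so $j_u^k$ has value zero for some $k$. Hence $u^k$ is reducible, a contradiction.

So the suffixes at the starts are pairwise distinct. Write the identity of $J$ as $f=x_1\cdots x_d+\sum_{\sigma\ne1}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(d)}$. We can find words $p_1>\dots>p_d$ of the same length, each occurring at a start. By recurrence each of them occurs at infinitely many starts. Therefore $\omega$ has a factor $u_1\cdots u_d$ in which $u_i$ is good and begins with $p_i$. This factor is the leading word of $f(j_{u_1},\dots,j_{u_d})$, whose value is zero. It is therefore reducible, again a contradiction.
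\end{proof}

\section{Reduction to the case $V_{as}=0$}

In this section and the next, $\cha F=3$ and $V$ is an irreducible faithful nonassociative $A$-bimodule.

\begin{Th}\label{reg}
If $V_{as}\ne0$, then $A$ is simple and $V\cong\Reg A$.
\end{Th}

We begin with a lemma.

\begin{Lem}\label{vas}
$[V_{as},A]=0$.
\end{Lem}

\begin{proof}
Suppose that $P=[V_{as},A]\ne0$. We have $[P,A]\subseteq P\subseteq V_{as}$. By \eqref{der}, the space $P+PA=P+AP$ is a subbimodule, so it equals $V$. Let $U=(A,A,A)$; by \eqref{der}, $[U,A]\subseteq U$.

Take $n\in V_{as}$, $w\in U$ and $d=(w,e,f)$, where $e,f\in A$. The linearization of \eqref{nuc} gives
\[
[n,a]\,d=\pm[n,w](a,e,f)=0,
\]
since $n$ commutes with associators. Hence $Pd=dP=0$, so $d$ annihilates $V$ and $d=0$. Moreover, $(pe,w,f)=p(e,w,f)=0$ for $p\in P$. Thus $U\subseteq N(E)$.

Now \eqref{nuc} and \eqref{mouf} yield
\[
(a,b,c)(a,e,f)=((a,b,c)a,e,f)=((a,ab,c),e,f)=0 .
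\]
So $(a,b,c)(d,e,f)$ is skew-symmetric in its six arguments. Interchanging the two triples is an odd permutation, while the two factors commute by \eqref{nuc}. Therefore $U^2=0$.

For $w,w'\in U$ we obtain $R_wR_{w'}=0$, $[R_w,R_e]=R_{[w,e]}$ and $[L_e,R_w]=0$. Hence $R_UM$ is an ideal of $M$ with zero square, and $R_U=0$. In the same way $L_U=0$, so $U=0$. But then $PA\subseteq V_{as}$ by \eqref{nuc}, and $V$ is associative, a contradiction.
\end{proof}

\begin{proof}[Proof of the theorem]
Take a homogeneous $0\ne n\in V_{as}$. By the lemma, $n\in Z(E)$. The subbimodule $nA$ is nonzero, for otherwise $V=Fn$ would have zero action. Thus $a\mapsto na$ maps $\Reg A$ homomorphically onto $V$, up to parity. Its kernel annihilates $nA=V$ and so is zero. Since $\Reg A$ is then irreducible, $A$ is simple.
\end{proof}

\section{The case $V_{as}=0$}

Throughout this section $V_{as}=0$ and $A_\1\ne0$. Our aim is the following theorem.

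\begin{Th}\label{order}
The algebra $A_\0$ is associative and commutative, $[A_\0,E]=0$, and $Z(A)_\0\subseteq Z(E)$. If $A_\1^2\ne0$, then $A$ is an even central order in a simple superalgebra.
\end{Th}

\subsection{Commutators in the even part}

\begin{Lem}\label{central}
If $c\in A$ is homogeneous and $R_{c,A}=0$, then $c\in Z(E)$. Consequently $N(E)=Z(E)\subseteq A$, and $R_c=0$ implies $c=0$.
\end{Lem}

\begin{proof}
The last identity of \eqref{cc} shows that $R_{[c,a],b}=0$ for all $a,b\in A$. Linearizing \eqref{mop}, we get
\[
C_cR_{a,b}+C_aR_{c,b}=-R_{c,[a,b]}-R_{a,[c,b]} .
\]
Hence $C_cR_{a,b}=0$, that is, $VC_c\subseteq V_{as}=0$. By \eqref{cc} and faithfulness, $[A,c]=0$. Then \eqref{rab} shows that $(A,c,A)$ annihilates $V$, so $c\in Z(E)$.

If $c+v\in N(E)$ with $c\in A$, $v\in V$, then $v\in V_{as}=0$ and $R_{c,A}=0$. Finally, if $R_c=0$, then $R_{c,A}=0$ by \eqref{lr}. So $L_c=R_c=0$ and $c=0$.
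\end{proof}

\begin{Lem}\label{cayley}
If $T_x=0$ for all $x\in A_\1$, then no operator $C_e$ with $e\in A_\0$ is bijective.
\end{Lem}

\begin{proof}
Let $x,y$ be odd and $e$ even. We have $L_x=-R_x$ and $C_x=2R_x$. By \eqref{lr}, $[L_x,R_e]=[R_x,L_e]$, so $R_x$ commutes with $T_e$. By \eqref{jor},
\[
R_x\circ R_e=R_{x\circ e}=-L_{x\circ e}=R_x\circ L_e,
\]
so $R_x$ anticommutes with $C_e$. It follows that
\[
R_xT_e=R_{x\circ e},\qquad 2R_xC_e=R_{[x,e]} .
\]
Thus the products of one or more operators from $R_{A_\1}$ span a nonzero ideal $\mathcal J$ of $M$. A nilpotent even operator commuting with $R_{A_\1}$ is therefore zero, because its kernel is a nonzero graded $\mathcal J$-submodule.

Put $w=xy-yx$. By \eqref{jor}, $R_w=R_xR_y-R_yR_x=L_w$, so $C_w=0$. By \eqref{cc}, $R_w$ commutes with $C_{A_\1}=R_{A_\1}$.

Suppose now that $C_e$ is bijective, and take $y=[x,e]$. Then $R_w=4R_x^2C_e$. This operator both commutes and anticommutes with $R_x$, so $R_x^3=0$. Then $R_w$ is nilpotent, hence zero, and $R_x^2=0$ for every odd $x$. Therefore the operators in $R_{A_\1}$ anticommute. For arbitrary odd $x,y$, the operator $R_xR_y$ now commutes with $R_{A_\1}$ and has zero square, so it vanishes. Thus $\mathcal J^2=0$, a contradiction.
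\end{proof}

The next proof adapts the classical derivation of a quadratic equation from Kleinfeld's identities \cite[Chapter 7]{ZSSS}.

\begin{Lem}\label{fourth}
$[a,b]^4=0$ for all $a,b\in A_\0$.
\end{Lem}

\begin{proof}
Suppose that $u=[a,b]$ and $u^4\ne0$. By \eqref{klein} and Lemma~\ref{central}, $u^4\in Z(E)$. Multiplication by $u^4$ is thus bijective on $V$ and, by faithfulness, injective on $E$.

We work in the algebra $G(E)$, whose nucleus is $G(N(E))=G(Z(E))$. For $x,y\in G(E)$ and an indeterminate $\xi$, put $u_\xi=[a+\xi x,b+\xi y]$. By \eqref{klein}, $(u_\xi^2,c,d)u_\xi^4=0$ for all $c,d\in G(E)$. The constant term of $u_\xi^4$ is $u^4$, so $(u_\xi^2,c,d)=0$. The coefficient of $\xi^4$ shows that $[x,y]^2\in G(Z(E))$.

In particular, the elements
\[
\kappa(x)=[x,b]^2,\qquad \tau(x)=[x,b]\circ[x,bx],\qquad \nu(x)=[x,bx]^2
\]
are central and lie in $G(A)$. So they do not change when an element of $G(V)$ is added to $x$. Since $[x,bx]=[x,b]x$, Artin's theorem gives
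\[
\kappa(x)x^2-\tau(x)x+\nu(x)=0 .
\]
Comparing this relation for $x\in G(A)$ and for $x+v$, where $v\in G(V)$, we obtain $\kappa(x)(x\circ v)=\tau(x)v$.

Let $x=a+g\otimes e$, where $e\in A$ is homogeneous and $g\ne1$ is a Grassmann monomial of the same parity. Then $\kappa(x)$ is the sum of $u^2$ and a central element with zero square, so it acts bijectively on $G(V)$. Hence $T_x$ commutes with all multiplications on $G(V)$. Taking first $e=0$ and then an arbitrary $e$, we conclude that every $T_e$ supercommutes with $M$.

It follows that $T_e=0$ for odd $e$. It also follows that $C_u=[C_a,C_b]=4[R_a,R_b]$, and this operator is bijective by \eqref{comsq}. This contradicts Lemma~\ref{cayley}.
\end{proof}

\subsection{The algebra of right multiplications}

\begin{Lem}\label{right}
Either $A_\0\subseteq Z(E)$, or $\R$ contains a nonzero ideal of $M$.
\end{Lem}

\begin{proof}
By \eqref{lr}, $[L_a,\R]\subseteq\R$ and $M=\R+L_A\R$. Hence
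\[
\K=\{S\in\R\mid SL_A\subseteq\R\}=\{S\in M\mid SM\subseteq\R\}
\]
is a right ideal of $M$. It is two-sided, since $L_aS\equiv\pm SL_a\pmod\R$ for homogeneous $S\in\R$. Suppose that $\K=0$.

By \eqref{mop}, $R_{a,b}L_e$ is skew-symmetric in $a,b,e$ modulo $\R$. Let $S\in\R$ be homogeneous. Modulo $\R$, the factor $L_e$ in $R_{a,b}SR_{c,d}L_e$ can be moved to any place. This product is therefore skew-symmetric modulo $\R$ both in $a,b,e$ and in $c,d,e$, and so in all five arguments. As $\K=0$, we conclude that
\begin{equation}\label{skew}
R_{a,b}SR_{c,d}\quad\text{is skew-symmetric in }a,b,c,d .
\end{equation}

In the Grassmann envelope put $\Omega=\Omega(a,b,c,d)=R_{a,b}R_{c,d}$. By \eqref{skew} and \eqref{mop}, $\Omega C_a=-C_a\Omega$ and
\[
\Omega C_a=\Omega(a,[a,b],c,d)=\Omega(a,b,[a,c],d)=\Omega(a,b,c,[a,d]).
\]
Thus $[\Omega,C_a]=2\Omega C_a$, whereas \eqref{cc} gives $[\Omega,C_a]=-3\Omega C_a=0$. So $R_{a,[a,b]}R_{c,d}=0$. Since $V_{as}=0$, this means that $R_{a,[a,b]}=0$. In other words, $R_{a,[b,c]}$ is skew-symmetric in $a,b,c$.

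Now fix $a\in A_\0$, and let $\mathcal N$ be the ideal of $\R$ generated by $R_{a,A}$. By \eqref{skew}, $\mathcal N^2=0$. By \eqref{cc} and the skew-symmetry just proved, $[R_{a,A},C_A]\subseteq R_{a,A}$, and so $[\mathcal N,C_A]\subseteq\mathcal N$. Therefore $\mathcal NM=M\mathcal N$ is an ideal of $M$ with zero square. Hence $R_{a,A}=0$, and $a\in Z(E)$ by Lemma~\ref{central}.
\end{proof}

\begin{Lem}\label{even}
The following assertions hold.
\begin{enumerate}
\item[(a)] Every nil ideal $I$ of $A_\0$ with $(I,A_\1,A_\1)\subseteq I$ is zero.
\item[(b)] $A_\0$ is associative and commutative, and $(V,A_\0,A_\0)=0$.
\item[(c)] $a^3\in Z(E)$ for every $a\in A_\0$.
\item[(d)] $[A_\0,E]=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $A_\0\subseteq Z(E)$, then the nonzero elements of $A_\0$ act bijectively on $V$ and everything is clear. So we may assume that $\R$ contains a nonzero ideal $\K$ of $M$. Then $v\K_\0=V_i$ for $0\ne v\in V_i$. In particular, $\R_\0$ acts irreducibly on each nonzero $V_i$.

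By \eqref{jor}, $\R_\0$ is generated by $1$, the Jordan algebra $R_{A_\0}$ and the operators
\[
\delta_{x,y}=R_xR_y+R_yR_x=2R_{x,y}+R_{[x,y]}\qquad(x,y\in A_\1).
\]
For even $e$, identities \eqref{lr} and \eqref{rab} give
\begin{equation}\label{delta}
[R_e,\delta_{x,y}]=R_{2(e,x,y)+[e,[x,y]]}.
\end{equation}

(a) By Lemma~\ref{fourth} and \eqref{comsq}, the polynomial $[x_1,x_2]^4$ vanishes on $R_{A_\0}$, and so does its complete linearization. The space $R_I$ is a nil Jordan ideal of $R_{A_\0}$, invariant under \eqref{delta}. By Theorem~\ref{words} it generates a nil ideal of $\R_\0$, which must annihilate $V_\0$ and $V_\1$. So $R_I=0$, and $I=0$ by Lemma~\ref{central}.

The same argument proves the following statement.
\begin{quote}
$(*)$ Let $Y$ be a space spanned by commuting nilpotent even operators on $V$. If $[Y,R_e]\subseteq Y$ and $[Y,\delta_{x,y}]\subseteq Y$ for all even $e$ and odd $x,y$, then $Y=0$.
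\end{quote}
Here Theorem~\ref{words} is applied to the algebra generated by $Y$ and $\R_\0$. We take for $J=I$ the commutative nil algebra generated by $Y$, and for $\Delta$ the set of all $R_e$ and $\delta_{x,y}$.

\smallskip
(b) Let $I$ be the ideal of $A_\0$ generated by its commutators and associators. We show that $I$ is nil. An associative algebra with the identity $[x_1,x_2]^4=0$ has commutative prime quotients, by Posner's theorem \cite{Row}, so its nilpotent elements form an ideal. By Artin's theorem and Lemma~\ref{fourth}, the nilpotent elements of $A_\0$ then form an ideal too. The quotient by this ideal is commutative and has no nonzero nilpotents. In the quotient each map $\partial=(\,\cdot\,,b,c)$ is a derivation with $\partial^2=0$, by \eqref{ass} and \eqref{sq}. Thus $2\partial(a)^2=\partial^2(a^2)=0$, and the quotient is associative. So $I$ is nil.

For odd $x,y$, the map $(\,\cdot\,,x,y)$ induces by \eqref{ass} a derivation from $A_\0$ to the commutative associative algebra $A_\0/I$. Such a derivation vanishes on $I$. Hence $I=0$ by (a).

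Now let $a,b$ be even. By \eqref{rab}, $R_{a,b}=\frac12[R_a,R_b]$ commutes with $R_{A_\0}$, and $R_{a,b}^2=0$ by \eqref{sq}. By \eqref{delta} and the Jacobi identity, the span of these operators satisfies the conditions of $(*)$. So $R_{a,b}=0$.

\smallskip
(c) Put $c=a^3$. The maps $(\,\cdot\,,x,y)$ are now derivations of $A_\0$, so $(c,A_\1,A_\1)=0$. By (b), \eqref{lr} and \eqref{rab}, each operator $Q\in\{T_c,C_c\}$ commutes with $\R_\0$. If $S\in M_\0$ and $k\in\K_\0$, then $Sk\in\R_\0$, whence $[Q,S]k=[Q,Sk]=0$. So $Q$ commutes with $M_\0$.

Suppose that $\varphi=R_{c,x}\ne0$ for some odd $x$. By \eqref{mop}, $Q\varphi=\varepsilon\varphi Q$, where $\varepsilon=1$ for $Q=T_c$ and $\varepsilon=-1$ for $Q=C_c$. Let $S\in M_\1$. If $S'\in M$ is even, then $\varphi S'S$ is even and
\[
\varphi S'QS=\varepsilon Q\varphi S'S=\varepsilon\varphi S'SQ .
\]
If $S'$ is odd, then $\varphi S'$ and $S'S$ are even, and
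\[
\varphi S'QS=Q\varphi S'S=\varepsilon\varphi QS'S=\varepsilon\varphi S'SQ .
\]
Thus $\varphi M(QS-\varepsilon SQ)=0$. Since $V\varphi M=V$, we see that $T_c$ commutes and $C_c$ anticommutes with $M_\1$. For every odd $y$, \eqref{lr} now gives
\[
R_{c,y}=[R_y,L_c]=-R_yC_c,\qquad R_{c,y}=[L_y,R_c]=L_yC_c .
\]
So $C_c$ is nonzero, hence bijective, and $T_y=0$. This contradicts Lemma~\ref{cayley}. Therefore $R_{c,A}=0$, and $c\in Z(E)$ by Lemma~\ref{central}.

\smallskip
(d) The operators $C_a$, $a\in A_\0$, commute with one another and with $R_{A_\0}$. By (c), $C_a^3=C_{a^3}=0$. By (b) and \eqref{rab}, $[C_a,\delta_{x,y}]=2C_{(a,x,y)}$. Thus $C_a=0$ by $(*)$, and then $[A,a]=0$ by \eqref{cc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
Let $c\in Z=Z(A)_\0$. For odd $x$, the odd operator $R_{c,x}$ supercommutes with $M$ by \eqref{rab}, so it is zero. By Lemmas \ref{even}(b) and \ref{central}, $c\in Z(E)$. Together with Lemma~\ref{even}, this proves the first sentence of the theorem. The nonzero elements of $Z$ act bijectively on $V$, so they are not zero divisors in $A$.

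Let $A_\1^2\ne0$. It remains to show that every nonzero ideal $I$ of $A$ contains a nonzero element of $Z$, since $(Z\setminus0)^{-1}A$ is then simple.

If $I_\0\ne0$, then $I_\0$ is not nil by Lemma~\ref{even}(a). By Lemma~\ref{even}(c), it contains a nonzero central cube. This applies in particular to $A_\1^2+A_\1$, which is an ideal because $(A_\1,A_\0,A_\1)\subseteq A_\1^2$. So there exists $0\ne z\in Z\cap A_\1^2$.

If $I_\0=0$, then $IA_\1=A_\1I=0$. For odd $x,x'$ and $y\in I$ we get $(xx')y=(x,x',y)=(x,y,x')=0$. Hence $zI=0$ and $I=0$.
\end{proof}

\section{Bimodules over central orders}

\subsection{Description of the bimodules}

The characteristic is again arbitrary. Let $A$ be an even central order in one of the superalgebras $B=K[u]$, $B(1|2)$, $B(\Gamma,D,\gamma)$, and let $Z=Z(A)_\0=A_\0\cap K$. We attach to $B$ an associative $K$-algebra $\Sigma$, and to $A$ a unital $F$-subalgebra $\Lambda\subseteq\Sigma$.

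\begin{enumerate}
\item[(a)] $B=K[u]$. We may assume that $u\in A_\1$, so that $\lambda=u^2\in Z$. Let $\Sigma$ have odd generators $p,q$ and relations
\[
p^2-\lambda=q^2+\lambda=-(pq+qp).
\]
By \cite[Proposition 5.1]{ST}, $\Sigma$ is free over the central polynomial ring $K[p^2]$ with basis $1,p,q,pq$. Its graded right modules are the unital $B$-bimodules over $K$, with $R_u=p$, $L_u=q$ and $R_{u,u}=p^2-\lambda$. Let $\Lambda$ be generated by $Z$ and the elements $tp$, $tq$, where $tu\in A_\1$.

\item[(b)] $B=B(1|2)$. Let $\Sigma$ be the Weyl algebra generated by the odd space $B_\1$, with relations $xy-yx=2\langle x,y\rangle$. A graded right $\Sigma$-module becomes a $B$-bimodule if we put $L_b=R_b$ for all $b\in B$. It is alternative: $R_a\circ R_b=2R_{ab}$, and in characteristic $3$ this gives \eqref{lr}. Let $\Lambda$ be generated by $Z$ and $A_\1$.

\item[(c)] $B=B(\Gamma,D,\gamma)$. Let $\Sigma=\Gamma[X;D]$. A right $\Sigma$-module $W$ gives the bimodule $B(W)$. Write $A_\1=\bar H$, where $H\subseteq\Gamma$, and let $\Lambda$ be generated by $A_\0$ and the elements $Xrt$ with $r,t\in H$. Since $KH=\Gamma$ and $\Gamma$ is local, $H$ contains an invertible element.
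\end{enumerate}

In every case $\Sigma=(Z\setminus0)^{-1}\Lambda$. Consider a simple right $\Lambda$-module (graded simple in cases (a) and (b)) which is annihilated by no nonzero element of $Z$. Those elements act bijectively, so the module is a simple $\Sigma$-module in the same sense. We call it \emph{admissible}, requiring in addition, in case (a), that $p^2-\lambda$ act nontrivially.

\begin{Th}\label{descr}
The irreducible faithful nonassociative $A$-bimodules are exactly the bimodules obtained by \textup{(a)--(c)} from the admissible $\Lambda$-modules.
\end{Th}

\begin{proof}
Let $V$ be such a bimodule. By Theorems \ref{known}(3), \ref{reg} and \ref{order}, $Z\subseteq Z(E)$. So $V$ is an irreducible unital $B$-bimodule over $K$. In case (a) it is a graded $\Sigma$-module. In case (b), each $C_x$ with $x$ odd supercommutes with $M$ by \eqref{cc}. Hence $C_x=0$, and $V$ is a graded $\Sigma$-module by \eqref{jor}. In both cases the $A$-subbimodules of a graded $\Sigma$-module are its graded $\Lambda$-submodules.

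In case (c), $V=B(W)$ by Theorem~\ref{known}(4). For any $\Sigma$-module $W$, and for $w\in W$ and $r,t\in H$, formulas \eqref{mult} give
\[
(w\bar r)\bar t=w(\bar r\bar t)+2wXrt,\qquad \bar t(w\bar r)=w(\bar t\bar r)+wXrt .
\]
Thus the even part of an $A$-subbimodule of $B(W)$ is a $\Lambda$-submodule of $W$. Conversely, a $\Lambda$-submodule $U$ is the even part of the $A$-subbimodule $U\oplus\overline{UH}$. So $W$ is simple over $\Lambda$ whenever $B(W)$ is irreducible over $A$.

Now let $W$ be admissible, and let $U\ne0$ be an $A$-subbimodule of $B(W)$. By Theorem~\ref{known}(4), $KU=B(W)$, so $U_\0\ne0$. Hence $U_\0=W$ and $U_\1\supseteq\overline{WH}=\bar W$. Thus $B(W)$ is irreducible over $A$.

Finally, all the bimodules constructed are faithful, because $B$ is simple. They are nonassociative: in cases (b) and (c) because $A$ is nonassociative, and in case (a) because $R_{u,u}\ne0$.
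\end{proof}

\subsection{Existence of the bimodules}

\begin{Th}\label{exist}
An admissible $\Lambda$-module exists if and only if $Z$ is a G-domain.
\end{Th}

In case (c) the ring $\Gamma$ need not be Noetherian, and simple $\Sigma$-modules need not be finitely generated over it. We first prove a finiteness lemma for this case. Put $k=\Gamma/\m$ and $P=\Sigma/\Sigma\m=\bigoplus_iX^ik$. This is a left $\Sigma$-module and a right vector space over $k$.

\begin{Lem}\label{finite}
If $f\in\Sigma=\Gamma[X;D]$ acts injectively on $P$, then $\Sigma/f\Sigma$ is a finitely generated right $\Gamma$-module.
\end{Lem}

\begin{proof}
Let $r=\deg f$. For $j,e\ge0$, say that $j$ is \emph{$e$-regular} if $f\Sigma$ contains an element
\[
g=\sum_{i\le j+e}X^ia_i\quad\text{with } a_j=1 \text{ and } a_i\in\m\text{ for }i>j .
\]
Let $q=q(e)$ be the least power of $3$ greater than $e$. Since $aX^q=X^qa+D^q(a)$, the element $gX^q$ shows that $j+q$ is also $e$-regular, with the same top coefficients $a_j,\dots,a_{j+e}$.

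Let $n\ge r$. The element $f$ maps the polynomials of degree at most $n-r$ in $P$ onto a subspace of codimension $r$ in the space of polynomials of degree at most $n$. If $j$ is the degree of a nonzero element of this subspace, then $j$ is $(n-j)$-regular. Hence at most $r$ of the numbers $j\le n$ are not $(n-j)$-regular. This is also true for $n<r$. So there are at most $r(N+1)$ pairs $(j,e)$ such that $j+e\le N$ and $j$ is not $e$-regular.

Suppose that for every $e\ge1$ infinitely many $j$ are not $e$-regular. By the first paragraph, these $j$ include all the nonnegative members of some residue class modulo $q(e)\le3e$. Dividing the number of pairs by $N$ and letting $N\to\infty$, we get $\sum_{e=1}^{e_0}1/(3e)\le r$ for every $e_0$. This is absurd.

Thus there are $e$ and $j_0$ such that all $j\ge j_0$ are $e$-regular. Choose elements $g$ for $j_0\le j<j_0+q$. Their coefficients $a_i$ with $i>j$ generate a nilpotent ideal $\mathfrak a$ of $\Gamma$, since they are finite in number. Let $W_j$ be the image in $W=\Sigma/f\Sigma$ of the polynomials of degree at most $j$. The elements $gX^{mq}$, $m\ge0$, show that $W_j\subseteq W_{j-1}+W\mathfrak a$ for all $j\ge j_0$. Hence $W=W_{j_0}+W\mathfrak a$, and so $W=W_{j_0}$.
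\end{proof}

\begin{proof}[Proof of the theorem]
Let $K=Z[s^{-1}]$. Choose $\theta\in\Lambda$ as follows: $\theta=p^2-\lambda$ in case (a); $\theta=x^2$ with $0\ne x\in A_\1$ in case (b); $\theta=Xt^2$ with $t\in H$ invertible in case (c). By comparison of degrees, $1-s\theta$ has no right inverse in $\Sigma$. So it lies in a maximal right ideal of $\Lambda$ (a maximal graded one in cases (a) and (b)). Both $s$ and $\theta$ act nontrivially on the corresponding simple module. Then $s$ acts bijectively, and every nonzero element of $Z$ divides a power of $s$. The module is therefore admissible.

\smallskip
Conversely, let $W$ be admissible and let $0\ne w\in W$ (homogeneous in cases (a) and (b)). We write $Z'=Z[s^{-1}]$, where $0\ne s\in Z$ will be replaced by a multiple when necessary.

In case (a) take $s=\lambda$; then $A_\1\subseteq Z'u$. In case (b) take $p,q\in A_\1$ with $s=\langle p,q\rangle\ne0$; then $A_\1\subseteq Z'p+Z'q$. In both cases $\Lambda\subseteq\sum_{i,j}Z'p^iq^j$. The algebra $\Sigma$ is a finite module over its even central subalgebra $K[p^2]$ or $K[p^6,q^6]$, respectively. By the Nullstellensatz, $\dim_KW<\infty$. After changing $s$, the operators $p,q$ on $W$ satisfy monic equations over $Z'$. Then $W=w\Lambda$ is finitely generated over $Z'$, and so is its direct summand $K$. Thus $K$ is integral over $Z'$, and $Z'=K$.

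\smallskip
Consider case (c). There is $a\in A_\0$ with $D(a)$ invertible. Otherwise $D(\Gamma)\subseteq\m$, which forces $\m=0$ and $D=0$. Take an invertible $t\in H$, and choose $s$ so that $t^{-2}$ and $D(a)^{-1}$ lie in $A'=A_\0[s^{-1}]$. The formula $(b,\bar r,\bar r')=2D(b)rr'$ shows that $D(A_\0)H^2\subseteq A_\0$. Hence $D(A')\subseteq A'$ and $H^2\subseteq A'$, so $\Lambda\subseteq A'[X;D]$. Note that the cubes of elements of $A'$ lie in $Z'$.

We may assume that some $0\ne z\in Z$ is not invertible in $Z'$. Taking cubes, we see that $z$ is not invertible in the image of $A'$ in $k$ either. So there is a valuation ring $O$ of $k$ which contains this image and in which $z$ is not a unit. Since $W$ is simple over $\Lambda$, we have $w=wz\theta$ for some $\theta\in\Lambda$. The element $f=1-z\theta$ acts injectively on $P$. Indeed, $\theta$ preserves $\bigoplus_iX^iO$. A nonzero vector $\pi$ with $\pi=\theta\pi z$ could be scaled to have all its coefficients in $O$ and one of them equal to $1$, which is impossible.

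As $wf=0$, Lemma~\ref{finite} shows that $W=w\Sigma$ is finitely generated over $\Gamma$. Therefore $wX^{n+1}=\sum_{i\le n}wX^ia_i$ for some $n$ and some $a_i\in\Gamma$. Changing $s$, we may assume that all $a_i\in A'$. Then $\sum_{i\le n}wX^iA'$ is stable under $A'[X;D]$, so it equals $W$.

Now let $z$ be any nonzero element of $Z$. Since $W=Wz$ is finitely generated over $A'$, Nakayama's lemma gives $b\in A'$ with $W(1-zb)=0$. The annihilator of $W$ in $\Gamma$ is a proper $D$-invariant ideal, so $zb=1$. Thus $z^{-1}=z^2b^3\in Z'$, and $Z'=K$.
\end{proof}

For example, in characteristic $3$ the superalgebra $F[[t]]\otimes B(1|2)$ has faithful irreducible bimodules although it is not simple, while $F[t]\otimes B(1|2)$ has none.

\medskip
We can now state the classification. For superalgebras with $A_\1^2=0$ it is contained in Theorem~\ref{known}(1),(2).

\begin{Th}\label{main}
Let $A$ be an alternative superalgebra of any dimension over any field $F$, with $A_\1^2\ne0$. Then $A$ has an irreducible faithful nonassociative bimodule if and only if one of the following holds:
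\begin{itemize}
\item $Z(A)_\0$ is a G-domain and $A$ is an even central order in $K[u]$;
\item $\cha F=3$, $Z(A)_\0$ is a G-domain, and $A$ is an even central order in $B(1|2)$ or in $B(\Gamma,D,\gamma)$;
\item $\cha F=3$ and $A=B(4|2)$;
\item $\cha F=2$ and $A$ is one of $\HH(2|2)$, $\HH[u]$, $\OO(4|4)$, $\OO[u]$.
\end{itemize}
Up to a change of parity, the bimodules are those of Theorem~\ref{descr} in the first two cases, $\Reg A$ in the third, and those of \cite[Theorem 6.1]{ST} in the fourth.
\end{Th}

\begin{proof}
For $\cha F\ne3$, combine Theorems \ref{known}(3), \ref{descr} and \ref{exist}.

Let $\cha F=3$, and let $V$ be such a bimodule. If $V_{as}\ne0$, then $A$ is simple and nonassociative and $V\cong\Reg A$, by Theorem~\ref{reg}. So $A$ is one of the superalgebras of Theorem~\ref{simple}.

If $V_{as}=0$, then by Theorem~\ref{order} $A$ is an even central order in a simple superalgebra $B$ with $[B_\0,B]=0$. This excludes $B(4|2)$. If $B$ is nonassociative, it is therefore $B(1|2)$ or $B(\Gamma,D,\gamma)$. If $B$ is associative, then $B_\0=K$ and $xy=1$ for some odd $x,y$. Every odd $b$ then equals $x(yb)\in Kx$, so $B=K[u]$.

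It remains to apply Theorems \ref{descr} and \ref{exist}, and to note that $\Reg B(4|2)$ is irreducible, faithful and nonassociative.
\end{proof}

\begin{Cor}\label{nil}
If the even part of an alternative superalgebra is nil, then it annihilates every irreducible nonassociative bimodule. In particular, a prime locally nilpotent alternative superalgebra has no faithful irreducible bimodule.
\end{Cor}

\begin{proof}
Factoring out the annihilator, we may assume that the bimodule is faithful. In Theorem~\ref{known}(1) and in Theorem~\ref{main} the algebra $A_\0$ contains elements which are not nilpotent. In Theorem~\ref{known}(2) it embeds in a field. So a nil $A_\0$ is zero. Then $A^2=0$, and $A$ is not prime.

Finally, let $V$ be a faithful associative bimodule over a locally nilpotent superalgebra $A$. Then $A$ is associative, and $R_A$ and $L_A$ are supercommuting locally nilpotent algebras. They generate a locally nilpotent algebra, which cannot act irreducibly.
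\end{proof}

\end{document}
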